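# Sharp bounds on the dichromatic number of super-orientations of chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a digraph whose underlying graph is chordal with clique number $\omega$, and let $B(D)$ be the graph formed by its digons. Bessy, Havet and Picasarri-Arrieta proved that $\vec\chi(D)\le \omega/2+O(\sqrt{d\omega})$ when $B(D)$ has maximum average degree at most $d$. They asked whether the error term can be made independent of $\omega$. We prove that $\vec\chi(D)\le\lceil\omega/2\rceil+d$ under the weaker hypothesis that $B(D)$ is $d$-degenerate, and that this is exact for all $\omega\ge 2d$. We also determine the exact maximum of $\vec\chi(D)$ when $B(D)$ is $K_{s,t}$-free, and when $B(D)$ is $r$-colourable. It follows that excluding a graph $H$ from $B(D)$ forces $\vec\chi(D)\le\omega/2+O_H(1)$ if and only if $H$ is bipartite. This settles a second problem of the same authors.

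## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. A *digon* is a pair of opposite arcs. A *dicolouring* is a vertex colouring with no monochromatic directed cycle, where digons count as cycles. The *dichromatic number* $\vec\chi(D)$, introduced by Neumann-Lara [5], is the least number of colours in a dicolouring of $D$.

Let $B(D)$ be the graph on $V(D)$ whose edges are the digons of $D$. Let $\mathcal C_\omega$ be the class of digraphs whose underlying graph is chordal with clique number at most $\omega$, where $\omega\ge1$. Chordal graphs are perfect, so $\vec\chi(D)\le\omega$ for every $D\in\mathcal C_\omega$.

A graph is *$H$-free* if it has no subgraph, induced or not, isomorphic to $H$. It is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$. We write $\operatorname{Mad}$ for the maximum average degree.

### Previous results

The best previous bounds that I know of are due to Bessy, Havet and Picasarri-Arrieta [1]. For $D\in\mathcal C_\omega$ they proved the following.

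* **(A)** If $\Delta(B(D))\le\Delta$, then $\vec\chi(D)\le\lceil(\omega+\Delta)/2\rceil$. This is tight for $\omega>\Delta$.
* **(B)** If $\operatorname{Mad}(B(D))\le d$, then $\vec\chi(D)\le\omega/2+O(\sqrt{d\omega})$.
* **(C)** If $B(D)$ is $C_4$-free, then $\vec\chi(D)\le\lceil(\omega+3)/2\rceil$. For $\omega\ge3$ they gave examples attaining $\lfloor(\omega+3)/2\rfloor$.

They posed two problems about these bounds [1, Problems 16 and 17].

1. Is there a function $f$ such that $\vec\chi(D)\le\omega/2+f(\operatorname{Mad}(B(D)))$?
2. Is there a function $g$ such that $\vec\chi(D)\le\omega/2+g(\ell)$ whenever $B(D)$ is $C_\ell$-free?

### New results

**Theorem 1.** *Let $d\ge0$ be an integer. The maximum of $\vec\chi(D)$ over all $D\in\mathcal C_\omega$ with $B(D)$ $d$-degenerate is*
$$\min\{\omega,\ \lceil\omega/2\rceil+d\}.$$

This improves (B) and solves the first problem, with the optimal order of growth for $f$.

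**Corollary 2.** *If $D\in\mathcal C_\omega$ and $\operatorname{Mad}(B(D))\le d$, then*
$$\vec\chi(D)\le\lceil\omega/2\rceil+\lfloor d\rfloor .$$
*For every real $d\ge1$ and every $\omega\ge2d$, some such $D$ has $\vec\chi(D)\ge\frac\omega2+\frac{1+\sqrt2}{4}\,d-2$.*

**Theorem 3.** *Let $s\ge t\ge1$. The maximum of $\vec\chi(D)$ over all $D\in\mathcal C_\omega$ with $B(D)$ $K_{s,t}$-free is*
$$\min\left\{\omega,\ \left\lceil\frac{\omega+s+2t-3}{2}\right\rceil\right\}.$$

The case $t=1$ is (A). The case $s=t=2$ recovers the upper bound in (C) and closes the gap left there for even $\omega$.

**Theorem 4.** *Let $r\ge1$. The maximum of $\vec\chi(D)$ over all $D\in\mathcal C_\omega$ with $\chi(B(D))\le r$ is $\omega-\lfloor\omega/2^r\rfloor$.*

**Corollary 5.** *Let $H$ be a graph. There is a constant $c_H$ such that $\vec\chi(D)\le\omega/2+c_H$ for all $\omega$ and all $D\in\mathcal C_\omega$ with $B(D)$ $H$-free if and only if $H$ is bipartite. In particular, the answer to the second problem is yes for every even $\ell$ and no for every odd $\ell$.*

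All the upper bounds also hold for digraphs whose underlying graph has treewidth at most $\omega-1$. Indeed, such a digraph can be extended to a member of $\mathcal C_\omega$ by adding arcs without creating digons.

### Methods and credit

We colour bag by bag, using each colour at most twice in a bag, as in the proof of (C) in [1]. The difficulty is to control the number of colours used exactly once.

For Theorem 1, we make the vertices carrying these colours index a nonsingular principal submatrix of a skew-symmetric matrix of rank at most $2d$. The matrices we use are those underlying Kalai's hyperconnectivity matroid [4]. For Theorem 3, we maintain Hall's condition for small sets of uncoloured vertices, adapting the tight-set argument of Friedman and Pippenger [3] and of Feldman, Friedman and Pippenger [2]. Our lower bounds build on two constructions from [1], identified where they are used.

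## 2. The colouring procedure

We write $B=B(D)$, $S+x=S\cup\{x\}$ and $S-x=S\setminus\{x\}$. The words *adjacent*, *neighbour* and *clique* refer to the underlying graph. A neighbour in $B$ is called a *$B$-neighbour*.

By the standard characterisation of chordal graphs through perfect elimination orderings, $D\in\mathcal C_\omega$ if and only if its vertices can be ordered $v_1,\dots,v_N$ so that the earlier neighbours of each $v_i$ form a clique $K_i$ of size at most $\omega-1$. We call this a *chordal ordering*.

Fix a chordal ordering and an integer $n\ge\omega$. Add to $D$ a set $W_0$ of $n$ isolated vertices, placed before $v_1$.

**Lemma 6.** *For $i=1,\dots,N$ one can choose an index $\pi(i)\in\{0,\dots,i-1\}$ and a vertex $u_i\in W_{\pi(i)}$ so that the sets*
$$Q_i=W_{\pi(i)}-u_i,\qquad W_i=Q_i+v_i$$
*satisfy $K_i\subseteq Q_i$ and $|W_i|=n$.*

*Proof.* We use induction on $i$. If $K_i=\emptyset$, put $\pi(i)=0$. Otherwise let $v_j$ be the last vertex of $K_i$ and put $\pi(i)=j$. Then $K_i\subseteq K_j+v_j\subseteq W_j$. In both cases $|K_i|<n$, so we can choose $u_i\in W_{\pi(i)}\setminus K_i$. ∎

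Fix a palette of $k\ge n/2$ colours, and let $Q$ be a set of coloured vertices. A vertex of $Q$ is a *singleton of $Q$* if no other vertex of $Q$ has its colour. For an uncoloured vertex $v$, let $L_Q(v)$ consist of

* the colours not used on $Q$, and
* the colours of those singletons of $Q$ that are not $B$-neighbours of $v$.

**The procedure.** Colour $W_0$ using each colour at most twice. Then, for $i=1,\dots,N$, give $v_i$ a colour from $L_{Q_i}(v_i)$.

By induction, each colour is used at most twice on each $W_i$.

If the procedure can be completed, the result is a dicolouring. Indeed, since $K_i\subseteq Q_i$, at most one arc joins $v_i$ to earlier vertices of its own colour. The last vertex of a monochromatic directed cycle would be incident with two such arcs.

## 3. The upper bound in Theorem 1

**Lemma 7.** *Let $B$ be a $d$-degenerate graph on a vertex set $V$. There is a real vector space $\mathcal M$ of skew-symmetric $V\times V$ matrices with the following properties.*

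1. *Every matrix in $\mathcal M$ has rank at most $2d$.*
2. *For every edge $xy$ of $B$, some $R\in\mathcal M$ has $R_{xy}=1$ and vanishes on all other edges of $B$.*

*Proof.* Fix distinct real numbers $a_x$ for $x\in V$. Let $\mathcal M$ consist of all matrices
$$M_{xy}=F_x(a_y)-F_y(a_x),$$
where each $F_x$ is a real polynomial of degree less than $d$. (For $d=0$ this means $F_x=0$.) The matrix $(F_x(a_y))_{x,y}$ has rank at most $d$, so $M$ has rank at most $2d$.

Prescribe arbitrary values $c_{xy}=-c_{yx}$ on the edges of $B$. Order $V$ so that each vertex has at most $d$ preceding $B$-neighbours. In this order, choose $F_x$ by interpolation so that $F_x(a_y)=F_y(a_x)+c_{xy}$ for each preceding $B$-neighbour $y$ of $x$. Then $M_{xy}=c_{xy}$ on every edge, which gives property 2. ∎

The order used in this proof is unrelated to the chordal ordering and is not used again.

For a skew-symmetric matrix $M$ and an index set $S$ of even size, let $\operatorname{Pf}_M(S)$ be the Pfaffian of the principal submatrix $M[S]$, with $\operatorname{Pf}_M(\emptyset)=1$. We use two standard facts. First, $\operatorname{Pf}_M(S)$ is a polynomial in the entries of $M$ whose square is $\det M[S]$. Hence
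$$\operatorname{Pf}_M(S)\ne0\quad\Longrightarrow\quad |S|\le\operatorname{rank}M. \tag{1}$$
Second, for every $v\in S$ there is an expansion
$$\operatorname{Pf}_M(S)=\sum_{y\in S-v}\pm M_{yv}\operatorname{Pf}_M(S-v-y). \tag{2}$$
The signs will not matter.

Now let $D\in\mathcal C_\omega$ with $B$ $d$-degenerate. Run the procedure with
$$n=2\lceil\omega/2\rceil,\qquad k=n/2+d,$$
and colour $W_0$ with $n/2$ colours, each used twice. Apply Lemma 7 to $B$, including the isolated vertices of $W_0$.

Once $W_j$ is coloured, let $S_j$ be its set of singletons. Since $n$ is even, so is $|S_j|$. We choose the colours so that, after step $i$, there is a matrix $M\in\mathcal M$ satisfying:

* **(I1)** $\operatorname{Pf}_M(S_j)\ne0$ for all $0\le j\le i$.
* **(I2)** $M_{xy}=0$ for every edge $xy$ of $B$ that has an uncoloured end.

For $i=0$ we have $S_0=\emptyset$, and $M=0$ works.

Suppose that $M$ satisfies (I1) and (I2) after step $i-1$. Write $v=v_i$ and $S=S_{\pi(i)}$, and let $T$ be the set of singletons of $Q_i$.

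We first show that there is a vertex $x\in T$ with
$$\operatorname{Pf}_M(T-x)\ne0. \tag{3}$$
If $u_i\notin S$, then $T=S+x$, where $x$ is the other vertex of $W_{\pi(i)}$ with the colour of $u_i$. In this case (3) follows from (I1). If $u_i\in S$, then $T=S-u_i$. Expanding the nonzero Pfaffian $\operatorname{Pf}_M(S)$ at $u_i$ by (2) gives a vertex $x$ satisfying (3).

If $xv\notin E(B)$, leave $M$ unchanged. If $xv\in E(B)$, take the matrix $R$ given by Lemma 7 for the edge $xv$, and replace $M$ by $M+\varepsilon R$. Here $\varepsilon\neq0$ is small enough that the finitely many Pfaffians in (I1) and (3) remain nonzero. After this replacement $M_{xv}=\varepsilon$, and $M$ still vanishes on every other edge of $B$ with an uncoloured end.

We now colour $v$, using the updated matrix $M$.

*Case 1: some $y\in T$ satisfies $yv\notin E(B)$ and $\operatorname{Pf}_M(T-y)\ne0$.* Give $v$ the colour of $y$, which belongs to $L_{Q_i}(v)$. Then $S_i=T-y$, so (I1) holds.

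*Case 2: there is no such $y$.* By (3) we have $xv\in E(B)$, so $M_{xv}=\varepsilon$. Expand $\operatorname{Pf}_M(T+v)$ at $v$, and consider the term of a vertex $y\in T-x$. If $yv\in E(B)$, then $M_{yv}=0$. If $yv\notin E(B)$, then $\operatorname{Pf}_M(T-y)=0$. So only the term of $x$ survives, and
$$\operatorname{Pf}_M(T+v)=\pm\,\varepsilon\operatorname{Pf}_M(T-x)\ne0 .$$
By (1), $|T|+1\le2d$. The number of colours used on $Q_i$ is therefore
$$\frac{|Q_i|+|T|}{2}\le\frac{(n-1)+(2d-1)}2=k-1 .$$
Give $v$ a colour not used on $Q_i$. Then $S_i=T+v$, so (I1) holds.

In both cases $x$ and $v$ are now coloured, so (I2) holds as well. The procedure can thus be completed, and $\vec\chi(D)\le\lceil\omega/2\rceil+d$. ∎

## 4. The upper bound in Theorem 3

Let $D\in\mathcal C_\omega$ with $B$ $K_{s,t}$-free. Run the procedure with
$$n=\omega,\qquad k=\left\lceil\frac{\omega+s+2t-3}2\right\rceil\ge\frac n2 .$$
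For a set $X$ of uncoloured vertices, put $L_Q(X)=\bigcup_{v\in X}L_Q(v)$. Deleting a vertex from $Q$ never removes a colour from $L_Q(X)$.

We choose the colours so that the following holds for every $i\geq 0$:
$$|L_{W_i}(X)|\ge|X|\quad\text{for all }X\subseteq\{v_{i+1},\dots,v_N\}\text{ with }|X|\le t-1. \tag{$H_i$}$$

At least $k-\omega/2\ge t-1$ colours are used at most once on $W_0$. The vertices of $W_0$ are isolated, so these colours belong to $L_{W_0}(v)$ for every uncoloured $v$. This proves $(H_0)$.

Consider step $i$, and write $v=v_i$ and $L=L_{Q_i}$. By $(H_{\pi(i)})$ and the inclusion $Q_i\subseteq W_{\pi(i)}$,
$$|L(X)|\ge|X|\quad\text{for all }X\subseteq\{v_i,\dots,v_N\}\text{ with }|X|\le t-1. \tag{4}$$

Let $p$ be the number of colours not used on $Q_i$, and let $q$ be the number used exactly once. Then
$$2p+q=2k-(\omega-1)\ge s+2t-2 .$$
A set $X$ of at least $t$ uncoloured vertices has at most $s-1$ common $B$-neighbours. Hence
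$$|L(X)|\ge p+q-(s-1)\ge2t-1-p\qquad\text{whenever }|X|\ge t. \tag{5}$$
Such a set also satisfies $|L(X)|\ge p$. Adding the two inequalities gives $2|L(X)|\ge 2t-1$, so $|L(X)|\ge t$. Thus (4) also holds when $|X|=t$.

Call a set $X\subseteq\{v_{i+1},\dots,v_N\}$ *tight* if $|X|\le t-1$ and $|L(X)|=|X|$. The empty set is tight.

**Claim.** *The union of two tight sets is tight.*

Let $X$ and $Y$ be nonempty tight sets. Both $L(X)$ and $L(Y)$ contain the $p$ unused colours, so
$$|L(X\cup Y)|\le|X|+|Y|-p\le2t-2-p .$$
By (5), this forces $|X\cup Y|\le t-1$. Moreover $L(X\cap Y)\subseteq L(X)\cap L(Y)$. Applying (4) to $X\cap Y$, we obtain
$$|L(X\cup Y)|\le|L(X)|+|L(Y)|-|L(X\cap Y)|\le|X|+|Y|-|X\cap Y|=|X\cup Y| .$$
The reverse inequality is (4), and the claim follows.

Let $X^*$ be the union of all tight sets, which is tight by the claim. Since $|X^*+v|\le t$, we have
$$|L(X^*+v)|\ge|X^*|+1>|L(X^*)| .$$
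So there is a colour $c\in L(v)\setminus L(X^*)$. Give $v$ this colour.

To verify $(H_i)$, let $X\subseteq\{v_{i+1},\dots,v_N\}$ with $|X|\le t-1$. We have $L_{W_i}(X)\supseteq L(X)\setminus\{c\}$. If $X$ is tight, then $X\subseteq X^*$, so $c\notin L(X)$. If $X$ is not tight, then $|L(X)|\ge|X|+1$. In both cases $|L_{W_i}(X)|\ge|X|$.

The procedure can thus be completed, and $\vec\chi(D)\le k$. ∎

## 5. The matching lower bounds

One construction gives the lower bounds in Theorems 1 and 3 and in Corollary 2. It extends the recursion of [1, Theorem 5], in which a monochromatic arc forbids its colour at later vertices by means of directed triangles. The additional idea is to replace some of these triangles by digons. Each replacement frees one place in a clique.

**Proposition 8.** *Let $h\ge j\ge0$ and $\omega\ge1$ be integers. There is a digraph $D\in\mathcal C_\omega$ with*
$$\vec\chi(D)\ge\min\left\{\omega,\left\lceil\frac{\omega+h+j}2\right\rceil\right\}$$
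*such that $B=B(D)$ has the following properties.*

* **(a)** *$B$ is $h$-degenerate.*
* **(b)** *$B$ is $K_{s,t}$-free whenever $s\ge t>j$ and $s+t\ge h+2$.*
* **(c)** $\operatorname{Mad}(B)\le h+\dfrac{j(j+1)}{h+1}$.
* **(d)** *If $j\le1$, then $B$ has no cycle of length greater than $h+1$.*

*Proof.* If $h+j\ge\omega$, decrease $j$, and then $h$ once $j=0$, until $h+j=\omega-1$. The required lower bound remains $\omega$, and (a)–(d) only become stronger. So we may assume that $\omega\ge h+j+1$. Put
$$m=\left\lfloor\frac{\omega-h+j-1}2\right\rfloor,\qquad k=m+h .$$
Then
$$m\ge j,\qquad 2m+h-j+1\le\omega,\qquad k+1=\left\lceil\frac{\omega+h+j}2\right\rceil .$$

**Construction.** A *state of level $i$* is a sequence $(x_1y_1,\dots,x_iy_i)$ of arcs whose $2i$ ends are distinct and form a clique. We start with the empty digraph and process the empty state.

To process a state of level $i\le m$, put $r=\max\{0,i+j-m\}$, and note that $r\le\min\{i,j\}$. Create a *block* $C=A\cup Z$ of $k+1-i$ new vertices, where $Z=\{z_1,\dots,z_r\}$ and $A=C\setminus Z$. Since $|C|\ge h+1>r$, the set $A$ is nonempty. Then do the following.

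1. If $i<m$, put any tournament on $A$. If $i=m$, join every two vertices of $A$ by a digon.
2. Join each vertex of $Z$ to every other vertex of $C$ by a digon.
3. Consider each $v\in C$ and each $b\in\{1,\dots,i\}$. If $v=z_a$ with $a\ge b$, join $v$ to $x_b$ by a digon and leave $v$ nonadjacent to $y_b$. Otherwise add the arcs $y_bv$ and $vx_b$.
4. If $i<m$, then for each arc $xy$ of the tournament on $A$, process the state $(x_1y_1,\dots,x_iy_i,xy)$.

The sequences in step 4 are states, because every vertex of $A$ is adjacent to all $x_b$ and $y_b$. Let $D$ be the resulting finite digraph.

**$D$ belongs to $\mathcal C_\omega$.** Order the blocks by time of creation. Within a block, list $A$ first and then $z_1,\dots,z_r$. The earlier neighbours of a vertex of $A$ form a clique of size at most $2i+|A|-1$. The earlier neighbours of $z_a$ form the clique
$$A\cup\{z_1,\dots,z_{a-1}\}\cup\{x_1,\dots,x_i\}\cup\{y_{a+1},\dots,y_i\},$$
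which has size $2i+|A|-1$. Finally,
$$2i+|A|=k+1+i-r\le2m+h-j+1\le\omega .$$
So this is a chordal ordering.

**$D$ has no dicolouring with $k$ colours.** Suppose it has one. Call a processed state of level $i$ *good* if its $i$ arcs are monochromatic, in $i$ distinct colours. The empty state is good. Take a good state of maximum level $i$.

By step 3, each vertex of its block forms, for every $b$, either a digon with $x_b$ or a directed triangle with $x_by_b$. So the block avoids the $i$ colours of the state. Two of its $k+1-i$ vertices therefore share one of the other $k-i$ colours. These two vertices are not joined by a digon, so $i<m$ and they are the ends of an arc in $A$. This arc gives a good state of level $i+1$, a contradiction.

It remains to check (a)–(d). For a block $C$, the only edges of $B$ joining $C$ to earlier blocks are
$$z_ax_b\qquad(1\le b\le a\le r). \tag{6}$$
The set $X=\{x_1,\dots,x_r\}$ is independent in $B$, because its vertices lie in the $A$-parts of distinct blocks.

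**(a)** Delete the blocks in reverse order of creation. Within a block, delete $A$ first and then $z_1,\dots,z_r$ in this order. When a vertex of $A$ is deleted, it has at most $r$ remaining $B$-neighbours if $i<m$, and at most $h$ if $i=m$. When $z_a$ is deleted, it has $a+(r-a)=r$ remaining $B$-neighbours. Since $r\le j\le h$, this proves (a).

**(b)** Suppose that $B$ contains a copy $H$ of $K_{s,t}$, and let $C$ be the last block meeting $H$. Since $|X|=r<t$, the graph $H-X$ is connected. By (6), it follows that $V(H)\subseteq C\cup X$. Each vertex of $X$ has at most $r<t$ $B$-neighbours in $C\cup X$, whereas $H$ has minimum degree $t$. Hence $V(H)\subseteq C$.

If $i=m$, this is impossible because $|C|=h+1<s+t$. If $i<m$, it is impossible because $Z$ is a vertex cover of $B[C]$ of size less than $t$, whereas $H$ has a matching of size $t$.

**(c)** Let $\psi(u)=u-1+j(j+1)/u$. This function is increasing for $u\ge j+1$, and $\psi(j+1)=2j$.

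Fix $U\subseteq V(D)$, and charge each edge of $B[U]$ to the last block containing one of its ends. Consider a block $C$, and put $u=|U\cap C|$.

* If $i<m$, the deletion order in (a) shows that $C$ is charged at most $ju$ edges.
* If $i=m$ and $u\le j$, then by (6) it is charged at most $\binom u2+j+(j-1)+\dots+(j-u+1)=ju$ edges.
* If $i=m$ and $j+1\le u\le h+1$, it is charged at most $\binom u2+\binom{j+1}2=u\psi(u)/2$ edges.

In every case the charge is at most $u\psi(h+1)/2$. Summing over the blocks gives $\operatorname{Mad}(B)\le\psi(h+1)$, as required.

**(d)** If $j\le1$, at most one edge of $B$ joins a block to earlier blocks. So each cycle of $B$ lies entirely in the last block that it meets. Blocks of level less than $m$ have $r=0$ and contain no digon. Blocks of level $m$ have $h+1$ vertices. This proves (d). ∎

**Proof of Theorems 1 and 3.** The upper bounds follow from Sections 3 and 4, together with $\vec\chi(D)\le\omega$. For the lower bound in Theorem 1, apply Proposition 8(a) with $h=j=d$. For the lower bound in Theorem 3, apply Proposition 8(b) with $h=s+t-2$ and $j=t-1$. ∎

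**Proof of Corollary 2.** A graph with maximum average degree at most $d$ is $\lfloor d\rfloor$-degenerate, so the upper bound follows from Theorem 1.

For the lower bound, put
$$\beta=\sqrt2-1,\qquad h=\left\lfloor\frac{d-1}{1+\beta^2}\right\rfloor,\qquad j=\lfloor\beta h\rfloor .$$
Then $h+j+1\le2d\le\omega$, and
$$h+\frac{j(j+1)}{h+1}\le(1+\beta^2)h+1\le d .$$
Since $\sqrt2/(1+\beta^2)=(1+\sqrt2)/2$, we also have
$$h+j\ge\sqrt2\,h-1\ge\frac{1+\sqrt2}2\,d-4 .$$
Proposition 8(c) now gives the required digraph. ∎

## 6. Digon graphs of bounded chromatic number

Put $a_q=\omega-\lfloor\omega/2^q\rfloor$. Then $a_0=0$, and for $q\ge1$,
$$a_q=\left\lceil\frac{\omega+a_{q-1}}2\right\rceil .$$

**Proof of Theorem 4.** *Upper bound.* Fix a proper $r$-colouring of $B$, and call its values *types*. Colour $D$ along a chordal ordering by the following rule.

* If some singleton of $K_i$ has the same type as $v_i$, give $v_i$ the colour of such a singleton.
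* Otherwise, give $v_i$ the least positive integer not used on $K_i$.

At most one arc joins each vertex to earlier vertices of its own colour, so this is a dicolouring. Moreover, adjacent vertices of the same colour have the same type.

We claim that, for every set $I$ of $q$ types, every clique $K$ whose types lie in $I$ uses at most $a_q$ colours. We use induction on $q$, and then on the position of the last vertex of $K$. The claim is trivial for $K=\emptyset$, which covers $q=0$.

Let $v_i$ be the last vertex of $K$, and let $K'$ be the set of vertices of $K_i$ whose types lie in $I$. Then $K\subseteq K'+v_i$. If the colour of $v_i$ occurs on $K'$, apply the induction hypothesis to $K'$.

Otherwise, $v_i$ was coloured by the second rule. Let $b$ be the number of colours on the vertices of $K'$ that have the type of $v_i$. Each of these colours occurs at least twice on $K_i$, and hence at least twice on those vertices. Let $a$ be the number of colours on the remaining vertices of $K'$. Then $a+2b+1\le\omega$, and $a\le a_{q-1}$ by induction. So the number of colours on $K$ is at most
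$$a+b+1\le\left\lfloor\frac{\omega+a+1}2\right\rfloor\le a_q .$$
This proves the claim.

When a colour $c$ is first used, say at $v_i$, all the colours $1,\dots,c$ occur on the clique $K_i+v_i$. Hence $c\le a_r$.

*Lower bound.* Call a clique *rainbow* if its vertices have distinct colours. We use the following oriented graph $T_n$ from [1, Theorem 2]. Take a rooted tree with levels $1,\dots,n$ in which each vertex of level $i<n$ has $2^i$ children. Join each vertex to all its proper ancestors. Orient these edges so that the children of each vertex of level $i$ realise all $2^i$ orientations of the edges to their $i$ ancestors. Let $T_0$ be empty.

Given a dicolouring of $T_n$, walk down from the root, keeping each colour on at most two vertices of the path. This is always possible. The monochromatic pairs on the current path are disjoint, so some child forms a directed triangle with each of them, and that child avoids all their colours. Hence every dicolouring of $T_n$ has a rainbow clique of size $\lceil n/2\rceil$.

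Let $D_1=T_\omega$. For $q\ge2$, obtain $D_q$ from $D_{q-1}$ as follows. For each clique $K$ of size $a_{q-1}$ in $D_{q-1}$, add a new copy of $T_{\omega-a_{q-1}}$ and join it completely to $K$ by digons.

Listing each new copy level by level extends a chordal ordering, so $D_q\in\mathcal C_\omega$. The vertices added at any one stage span no digon, so $\chi(B(D_q))\le q$.

We show by induction that every dicolouring of $D_q$ has a rainbow clique of size $a_q$. This holds for $q=1$. For $q\ge2$, take a rainbow clique $K$ of size $a_{q-1}$ in $D_{q-1}$. The copy attached to $K$ avoids the colours of $K$ and contains a rainbow clique of size $\lceil(\omega-a_{q-1})/2\rceil$. The union of the two cliques is rainbow and has size $a_q$. Therefore $\vec\chi(D_r)\ge a_r$. ∎

**Proof of Corollary 5.** If $H$ is bipartite, it is a subgraph of some $K_{s,t}$. Every $H$-free graph is then $K_{s,t}$-free, and Theorem 3 applies.

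If $H$ is not bipartite, then every bipartite graph is $H$-free. For every $\omega$, Theorem 4 with $r=2$ gives $D\in\mathcal C_\omega$ with $B(D)$ bipartite and $\vec\chi(D)=\lceil3\omega/4\rceil$. So no constant $c_H$ exists. ∎

## 7. Remaining questions

Theorems 1, 3 and 4 are exact for all values of their parameters. For the functions $f$ and $g$ of [1], we have determined the order of growth but not the leading constants.

By Corollary 2, the optimal $f(d)$ lies between $\frac{1+\sqrt2}4d-O(1)$ and $d+O(1)$.

For even $\ell\ge4$ and $\omega\ge\ell$, the maximum of $\vec\chi(D)$ over $D\in\mathcal C_\omega$ with $B(D)$ $C_\ell$-free lies between
$$\left\lceil\frac{\omega+\ell-1}2\right\rceil\qquad\text{and}\qquad\left\lceil\frac{\omega+3\ell/2-3}2\right\rceil .$$
The lower bound is Proposition 8(d) with $h=\ell-2$ and $j=1$. The upper bound is Theorem 3 with $s=t=\ell/2$. The two bounds agree for $\ell=4$. We leave open the exact value for even $\ell\ge6$.

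## References

[1] S. Bessy, F. Havet and L. Picasarri-Arrieta, *Dichromatic number of chordal graphs*, arXiv:2309.17385.

[2] P. Feldman, J. Friedman and N. Pippenger, *Wide-sense nonblocking networks*, SIAM J. Discrete Math. 1 (1988), 158–173.

[3] J. Friedman and N. Pippenger, *Expanding graphs contain all small trees*, Combinatorica 7 (1987), 71–76.

[4] G. Kalai, *Hyperconnectivity of graphs*, Graphs Combin. 1 (1985), 65–79.

[5] V. Neumann-Lara, *The dichromatic number of a digraph*, J. Combin. Theory Ser. B 33 (1982), 265–270.
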